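\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\def\E{{\rm E}}
\def\P{{\rm P}}
\newcommand{\re}{{\rm e}}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\eps}{\epsilon}
\newcommand{\convp}{\stackrel{p}{\longrightarrow}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}
\newcommand{\Tn}{T^{(n)}}
\newcommand{\Tb}{\bar T^{(n)}}

\begin{document}

\title{The final size of epidemics with preventive rewiring\\ on networks with given degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stochastic SIR epidemic in which susceptibles drop or rewire their edges to infectious neighbours. The initial network has given degrees, with any limiting distribution of finite variance. We obtain the exact large population limit, and a law of large numbers for the final size which holds unless the limiting epidemic ends in an exactly critical state. An example shows that this proviso cannot be removed. The final size is discontinuous at the epidemic threshold if an explicit function of the rates and the first three moments of the degrees is positive, and continuous if it is negative. For \ER{} networks we settle the final size conjecture of Ball and Britton. With one initial infective it is true for all parameter values. With a positive fraction initially infective it is true when $R_0\ge1$ but false in general, and we determine exactly when it fails.
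\end{abstract}

\section{Introduction}

People who learn that a contact is infectious tend to avoid that person, and may look for company elsewhere. The contact network then changes in response to the disease that it carries. Britton et al.\ (2016) studied a simple model of this effect: an SIR (susceptible $\to$ infective $\to$ recovered) epidemic in which a susceptible may drop an edge to an infective or rewire it to a randomly chosen individual. They found its basic reproduction number $R_0$. The later course of an outbreak is more surprising. Leung et al.\ (2018) showed that rewiring can increase the final size, and simulations of Jiang et al.\ (2019) indicated that the fraction infected can jump when the infection rate $\lambda$ crosses its threshold $\lambda_c$.

For \ER{} networks, Ball and Britton (2022) proved convergence to a system of differential equations over bounded time intervals and gave a sufficient condition for such a jump. They determined the final size when there is no recovery (the SI model). For the SIR model they conjectured that the final size is the one predicted by their equations, both for one initial infective and for a positive fraction of them. Chen et al.\ (2025) proved that the sufficient condition for a jump is also necessary. They also proved the final size conjecture for the parameters at which there is \emph{no} jump, and conjectured that this restriction is unnecessary.

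Less is known for networks with given degrees. Ball et al.\ (2019) treat dropping without rewiring. Durrett and Yao (2022) treat the SI model without dropping, assuming five moments. By bounding it between two other processes they obtain a criterion for a jump, but not the limit of the epidemic or its final size. (The first version of their paper also gave an SIR criterion, based on a construction that Ball and Britton questioned; the published version concerns the SI model.) Chen et al.\ (2026) use the same bounding processes to study the SI model at $\lambda=\lambda_c$. Both Ball and Britton (2022) and Chen et al.\ (2025) leave the SIR model on such networks open.

In this paper we find the exact limit of the SIR and SI epidemics on networks with given degrees, under a second moment condition. The key is to distinguish the ends of edges that are still in their original place from those that have been moved. Among the susceptibles, ends of the first kind are allocated as in a configuration model and ends of the second kind are allocated uniformly. This remains true throughout the epidemic, and it leads to five differential equations whatever the degree distribution. We show that they describe the epidemic from its start to its end, provided that the reproduction number at the end is not exactly one, and we deduce a criterion for a jump at $\lambda_c$. For \ER{} networks we resolve the borderline case too. This proves the conjecture of Ball and Britton for one initial infective and disproves it for a positive fraction.

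Section~\ref{sec:main} contains the model, the results and the construction on which they rest. Section~\ref{sec:heur} explains the limiting equations informally. Proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:conc} records what remains open.

\section{The model, results and construction}\label{sec:main}

\subsection{The network epidemic model}

For each $n$, let $d_1,\dots,d_n$ be degrees with even sum $2m$, of which $n_d$ are equal to $d$. We assume that there is a probability distribution $p=(p_d)$ such that
\begin{equation}\label{D}
\frac{n_d}{n}\to p_d\quad(d\ge0),\qquad \sum_d d^2\frac{n_d}{n}\to\sum_d d^2p_d<\infty .
\end{equation}
Let $G(\theta)=\sum_dp_d\theta^d$, let $\mu_j=G^{(j)}(1-)$ be the $j$th factorial moment, and put $\mu=\mu_1$ and $\nu=\mu_2/\mu$. We assume $\mu>0$ and $\nu>1$. The initial network may be the configuration model, in which individual $u$ has $d_u$ half-edges and these are paired uniformly at random, or a uniformly chosen simple graph with these degrees. It may also be the \ER{} graph $G(n,\mu/n)$ with $\mu>1$, in which case $G(\theta)=\re^{\mu(\theta-1)}$ and $\nu=\mu$.

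Infectives recover at rate $\gamma\ge0$. Each edge between a susceptible and an infective (an \emph{infectious edge}) transmits at rate $\lambda>0$ and is broken at rate $\omega>0$. With probability $\alpha$ the susceptible reconnects a broken edge to one of the other $n-2$ individuals, chosen uniformly, and otherwise the edge is dropped. Parallel edges act independently. Write
\[
a=\frac{\alpha\omega}{\lambda},\qquad c=1+\frac{\gamma+(1-\alpha)\omega}{\lambda},\qquad k=a+c,\qquad R_0=\frac{\nu}{k},\qquad \lambda_c=\frac{\gamma+\omega}{\nu-1},
\]
so that $R_0>1$ if and only if $\lambda>\lambda_c$. Let $S(t)$, $I(t)$ and $R(t)$ be the numbers of susceptible, infective and recovered individuals. The final size is $\Tn=n-S(\infty)$, and $\Tb=\Tn/n$. A \emph{major outbreak} is the event $\Tn\ge\log n$.

Initially $I(0)$ individuals, chosen uniformly at random, are infective and the rest are susceptible. We consider two cases.
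\begin{itemize}
\item \emph{The case $\eps>0$}: $I(0)/n\to\eps\in(0,1)$.
\item \emph{The case $\eps=0$}: $I(0)=1$ and $R_0>1$. In this case the theorems below are conditional upon a major outbreak.
\end{itemize}

\subsection{Results}

\subsubsection{Deterministic limit and final size}

We begin with a fact of a familiar kind; cf.\ Ball and Britton (2022), Lemma~2.1, and Durrett and Yao (2022).

\begin{lem}\label{lem:early}
Suppose that $I(0)=1$ and $R_0>1$. Then $\P(\Tn\ge\log n)$ has a strictly positive limit, and there is $\eta_0>0$ such that $\P(\log n\le\Tn<\eta_0n)\to0$.
\end{lem}

The coordinates of two-dimensional vectors are indexed by $1$ and $0$, in that order, to match the types in Section~\ref{sec:constr}. For $z=(x,y)\in[0,1]\times[0,\infty)$ let
\[
s_j=s_j(z)=(1-\eps)\re^{-y}G^{(j)}(1-x)\quad(j=0,1,2),\qquad s=s_0,
\]
and define $\Phi=(\Phi_1,\Phi_0)$ by
\begin{align}
\Phi_1(z)&=1-cx-s_1/\mu-axs_0,\label{Phi1}\\
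\Phi_0(z)&=a(1-\eps-s_0)-cy-axs_1-2ays_0.\label{Phi0}
\end{align}
The deterministic model, for $z$, $A=(A_1,A_0)$ and $r$, is
\begin{equation}\label{ODE}
\frac{dz}{dt}=\lambda\bigl(\Phi(z)-aA\bigr),\qquad \frac{dA}{dt}=r\frac{dz}{dt},\qquad \frac{dr}{dt}=\gamma i,\qquad\text{where } i=1-s(z)-r.
\end{equation}
If $\eps>0$, the \emph{epidemic solution} is the solution that starts from the origin at time $0$. If $\eps=0$, it is the non-zero solution with $x\ge0$ that tends to the origin exponentially fast as $t\to-\infty$. We write $s(t)=s(z(t))$ and use the subscript $\infty$ for limits as $t\to\infty$. Let $M=BH$, where
\[
B(z)=\begin{pmatrix}1/\mu&ax\\ ax&2ay\end{pmatrix},\qquad H(z)=\begin{pmatrix}s_2&s_1\\ s_1&s_0\end{pmatrix}.
\]
With $\rho$ denoting spectral radius, put
\[
\tau=1-s_\infty,\qquad R_\infty=\frac{\rho(M(z_\infty))}{k-ai_\infty}.
\]
One may think of $R_\infty$ as the reproduction number at the end of the epidemic.

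\begin{lem}\label{lem:det}
The epidemic solution exists and is unique, up to a shift of time if $\eps=0$. It is defined for all later times. The functions $x$, $y$ and $r$ are non-negative, non-decreasing and bounded, and $x<1$. If $\gamma>0$ then $i_\infty=0$, and if $\gamma=0$ then $i_\infty=\tau$. The value $\tau=1$ is possible only if $\gamma=0$ and $\alpha=1$. If $\tau<1$ then $x_\infty<1$ and $R_\infty\le1$.
\end{lem}

\begin{theorem}\label{thm:temp}
There are random times $t_n$, equal to $0$ if $\eps>0$, such that for every compact interval $\mathcal I$ in the domain of the epidemic solution,
\[
\sup_{t\in\mathcal I}\left|n^{-1}(S,I,R)(t_n+t)-(s,i,r)(t)\right|\convp0\quad\text{as }n\to\infty.
\]
(At negative times the epidemic is taken to be in its initial state.)
\end{theorem}

\begin{theorem}\label{thm:final}
\begin{enumerate}
\item[(a)] For every $\eta>0$, $\P(\Tb>\tau-\eta)\to1$ as $n\to\infty$.
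\item[(b)] If $R_\infty\ne1$ or $\tau=1$, then $\Tb\convp\tau$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

For the SI model, $\tau$ is determined by two explicit equations.

\begin{cor}\label{cor:SI}
If $\gamma=0$ then $z_\infty$ is the coordinatewise smallest solution of $\Phi(z)=0$ in $(0,1]\times[0,\infty)$.
\end{cor}

\begin{rmk}
For Poisson degrees, $\mu\Phi_1+\Phi_0=0$ reads
$1-\tau=(1-\eps)\exp\{-\frac{(\mu+a)\tau-a\eps}{c+2a(1-\tau)}\}$.
This is the equation in Ball and Britton (2022), Theorem~2.5.
\end{rmk}

\subsubsection{Discontinuities of the final size}

Let $\eps=0$, fix $\gamma$, $\omega$ and $\alpha$, and write $\tau=\tau(\lambda)$. Put $\kappa=2$ if $\gamma>0$ and $\kappa=3$ if $\gamma=0$, and let
\begin{equation}\label{Delta}
\Delta=\frac{\kappa\alpha\omega}{\gamma+\omega}(\mu_2-\mu_1)-\frac{\mu_3}{\mu_1}\in[-\infty,\infty).
\end{equation}

\begin{theorem}\label{thm:disc}
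\begin{enumerate}
\item[(a)] If $\Delta>0$ then $\liminf_{\lambda\downarrow\lambda_c}\tau(\lambda)>0$. Hence there is $\tau_0>0$ such that $\P(\Tb>\tau_0)\to1$ for every $\lambda>\lambda_c$ sufficiently close to $\lambda_c$.
\item[(b)] If $\Delta<0$ then $\Tb\convp\tau(\lambda)$ for every $\lambda>\lambda_c$ sufficiently close to $\lambda_c$, and
\[
\lim_{\lambda\downarrow\lambda_c}\frac{\tau(\lambda)}{R_0-1}=\frac{2\mu_2}{|\Delta|}.
\]
\end{enumerate}
\end{theorem}

\begin{rmk}
For $\gamma=0$ and $\alpha=1$, $\Delta$ is the quantity found by Durrett and Yao (2022). For Poisson degrees and $\gamma>0$, the inequality $\Delta>0$ is the condition $\mu[\omega(2\alpha-1)-\gamma]>2\alpha\omega$ of Ball and Britton (2022). For $d$-regular networks and $\gamma>0$ it reads $2d\alpha\omega>(d-1)(\gamma+\omega)$. If $\mu_3=\infty$ there is never a jump at $\lambda_c$.
\end{rmk}

A continuous transition at $\lambda_c$ may be followed by a discontinuous one. For this reason the hypothesis of Theorem~\ref{thm:final}(b) cannot be omitted.

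\begin{theorem}\label{thm:second}
Suppose that $\gamma$, $\omega$ and $\alpha$ are such that $\Delta>0$ for some degree distribution $p^*$.
\begin{enumerate}
\item[(a)] There is a degree distribution for which $\tau(\lambda)\to0$ as $\lambda\downarrow\lambda_c$, but $\tau$ is discontinuous at some $\lambda>\lambda_c$.
\item[(b)] There are degree sequences satisfying \eqref{D}, and $\lambda>\lambda_c$, for which $\Tb$ does not converge in probability to $\tau$.
\end{enumerate}
\end{theorem}

\subsubsection{SIR model on \ER{} networks}

In our notation the equations of Ball and Britton (2022) are
\begin{equation}\label{BB}
\begin{aligned}
\frac{ds}{dt}&=-\lambda i_E, &\qquad \frac{di_E}{dt}&=\lambda i_E\Bigl(\mu s-k+ai+\frac{2w-i_E}{s}\Bigr),\\
\frac{di}{dt}&=\lambda i_E-\gamma i, & \frac{dw}{dt}&=\lambda i_E\Bigl(as-\frac{2w}{s}\Bigr).
\end{aligned}
\end{equation}
Their Conjecture~2.1 makes two assertions. The first is that, if $\eps>0$, then $\Tb\convp1-s(\infty)$, where $(s,i,i_E,w)$ starts from the limiting initial state, which here is $(1-\eps,\eps,\mu\eps(1-\eps),0)$. We shall see that $s(\infty)=s_\infty$. The second is that, for one initial infective and conditional upon a major outbreak,
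\[
\Tb\convp\tau_{\rm BB}=1-\lim_{\eps\downarrow0}s^\eps(\infty).
\]
Here $s^\eps$ belongs to the solution started from $(1-\eps,\eps,\eps/L,0)$, with $L=\lambda/(\lambda(\mu-1)-\omega)$. Let
\begin{equation}\label{h}
h_\eps(s)=s\Bigl(\mu+2a\log\frac{1-\eps}{s}\Bigr)-k,
\end{equation}
and call $\eps\in(0,1)$ \emph{exceptional} if $h_\eps(s_\infty)=0$ and $h_\eps'(s_\infty)<0$.

\begin{theorem}\label{thm:ER}
Let the network be $G(n,\mu/n)$ and let $\gamma>0$.
\begin{enumerate}
\item[(a)] Let $\eps=0$. For all parameters with $R_0>1$ we have $R_\infty<1$, the limit $\tau_{\rm BB}$ exists, and $\Tb\convp\tau=\tau_{\rm BB}$.
\item[(b)] Let $\eps>0$. Then $\Tb\convp1-s_\infty$ for every choice of initial numbers with $I(0)/n\to\eps$ if and only if $\eps$ is not exceptional.
\item[(c)] If $R_0\ge1$ then no $\eps$ is exceptional. If $\mu[\omega(2\alpha-1)-\gamma]>2\alpha\omega$, then an exceptional $\eps$ exists for every $\lambda<\lambda_c$ sufficiently close to $\lambda_c$.
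\end{enumerate}
\end{theorem}

\begin{rmk}
Chen et al.\ (2025), Theorem~1.4, prove convergence of the final size when $\mu[\omega(2\alpha-1)-\gamma]\le2\alpha\omega$. Theorem~\ref{thm:ER} shows that this restriction can be removed for one initial infective but not for a positive fraction. At an exceptional $\eps$ the deterministic epidemic dies out just as the rewired edges are about to make it supercritical, and $o(n)$ further initial infectives are enough to start a large second wave.
\end{rmk}

\subsection{Construction}\label{sec:constr}

The construction combines two known devices. One is to reveal a configuration model only as the epidemic requires, as in Janson et al.\ (2014). The other, due to Ball and Britton (2022), is to leave undecided where rewired edges between susceptibles lie. Here the latter is applied separately to the two ends of an edge.

Consider the \emph{free model}, in which the network is the configuration model and the target of a rewiring is chosen uniformly from all $n$ individuals. Take $m$ labelled edges and assign their $2m$ labelled \emph{ends} to the half-edges by a uniform bijection. When an edge is rewired, its end at the infective moves to the target and its other end stays put. An end has \emph{type $1$} until it is first moved and \emph{type $0$} thereafter. A dropped edge is marked as dead and its ends are left in place. Since only ends at infectives move, a susceptible $u$ always carries exactly $d_u$ ends of type $1$.

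Call an end \emph{hidden} if it is at a susceptible. Let $\mathcal F_t$ record the history up to time $t$ of the disease states of all individuals, the types of all ends, the positions of the ends that are not hidden, and which edges have transmitted, been dropped or been rewired.

\begin{lem}\label{lem:hidden}
In the free model, given $\mathcal F_t$, the hidden ends of type $1$ are allocated to the susceptibles uniformly at random subject to each susceptible $u$ receiving $d_u$ of them. Independently, the hidden ends of type $0$ are at independent, uniformly chosen susceptibles.
\end{lem}

\noindent\emph{Proof.} The claim is that all allocations satisfying the degree constraint are equally likely. This holds at time $0$. The set of infectious edges is determined by $\mathcal F_t$, so the time and kind of the next event, and the edge or infective at which it occurs, are independent of the allocation. A recovery, a dropping, or a rewiring to a non-susceptible does not alter the allocation. A rewiring to a susceptible adds a hidden end of type $0$ at an independent uniform susceptible. A transmission reveals one susceptible and the set of ends that it carries, and given these, all admissible allocations of the other ends to the other susceptibles are equally likely. The lemma follows by induction over the events. \hfill$\Box$

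\section{Heuristic argument for the deterministic model}\label{sec:heur}

This section is not used in the proofs. As in the edge-based approach of Volz (2008) and Miller (2011), consider an initially susceptible test individual who is not allowed to become infectious. Let $x$ be the probability that a given one of its original ends has received a transmission by time $t$. Let $y$ be the mean of the Poisson number of transmissions received through ends that were moved to it. Then the fraction susceptible is $s_0$.

An original end has received a transmission with probability $x$. It has been made harmless by dropping or recovery with probability $(c-1)x$, and by rewiring to a recovered individual with probability $aA_1$. Its original partner is still susceptible with probability $s_1/\mu$. Its edge has been rewired $ax$ times on average, so it leads to a new and still susceptible partner with probability $axs_0$. What remains is $\Phi_1-aA_1$, the probability that it leads to an infective.

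Similarly, the test individual has received $a(1-\eps-s_0)$ edges on average. Of these, $cy+aA_0$ have transmitted or become harmless, $axs_1+ays_0$ lead to a sender who is still susceptible, and $ays_0$ have been rewired again to someone who is still susceptible. This leaves $\Phi_0-aA_0$ that lead to infectives.

\section{Proofs}\label{sec:proofs}

We rescale time so that transmission has rate $1$, rewiring has rate $a$ and recovery has rate $g=\gamma/\lambda$. A dot denotes a time derivative, $|\cdot|$ is the $\ell^1$ norm, and $b$ and $C$ are positive constants that may change from line to line. A scalar added to a matrix stands for that multiple of the identity. Differentiating \eqref{Phi1} and \eqref{Phi0} gives
\begin{equation}\label{DPhi}
D\Phi(z)=M(z)-c-as(z),\qquad \Phi(0)=(\eps,0).
\end{equation}
Thus, along a solution of \eqref{ODE}, $v=\dot z$ satisfies
\begin{equation}\label{veq}
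\dot v=J(z,r)v,\qquad\text{where } J(z,r)=D\Phi(z)-ar=M(z)-k+ai.
\end{equation}

We first show that an event which holds with high probability (whp) in the free model does so in all of our models. Let $N$ be the total number of rewirings. An edge that has transmitted is never infectious again. So, under either rule for choosing targets, the numbers of rewirings of the $m$ edges are bounded by independent geometric random variables with mean $a$. Hence $N\le Cn$ whp and $\E[N^2]=O(n^2)$. The likelihood ratio of the true rule with respect to the free rule is at most $(n/(n-2))^N$, which is bounded on $\{N\le Cn\}$. This deals with the choice of target.

Under \eqref{D}, the probability that the configuration model is simple is bounded away from zero (Janson (2009)), and given that it is simple it is uniform. Finally, $G(n,\mu/n)$ is uniform given its degrees, and these satisfy \eqref{D} in probability, so we may condition on them. By Lemma~\ref{lem:early}, conditioning on a major outbreak also preserves statements that hold whp.

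We shall also use the following \emph{splicing argument}. Suppose that a statement holds whp in each of a sequence of settings, whose parameters $\eps$, or whose degree distributions together with their second moments, converge. If we pass from one setting to the next sufficiently slowly as $n\to\infty$, we obtain a setting with the limiting parameters in which the statement holds whp. In particular, if $\Tb\convp\tau$ for every admissible sequence throughout a family of parameters, then $\tau$ is continuous on that family.

\subsection{Proof of Lemma~\ref{lem:early}}

Give each individual an infectious period, and give each half-edge of the initial network a transmission clock and a breaking clock, all started when the individual is infected. If the original neighbour is then susceptible, the edge is still in place, and we use these clocks to decide the first event on it. Call the half-edge \emph{open} if its transmission clock rings before both its breaking clock and the recovery. This has probability $1/k$. Let $\mathcal C$ be the set of individuals that can be reached from the initial infective in the initial network, always leaving through open half-edges. Every member of $\mathcal C$ is eventually infected.

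Fix $K$. For each of our networks, the ball of radius $K+1$ about the initial infective converges in distribution to the corresponding ball in a Galton--Watson tree, in which the root has offspring distribution $p$ and other vertices have $d-1$ children with probability $dp_d/\mu$ (van der Hofstad (2024), Chapters 2 and 4). Since $\nu/k>1$, it follows that $\lim_K\lim_n\P(|\mathcal C|\ge K)$ exists and is positive.

The ball is whp a tree. Its edges are rewired $O_p(1)$ times in all, so whp none of them is rewired to a target in the ball. Suppose that these events occur and $|\mathcal C|<K$. Until a rewired edge transmits, infection spreads along open paths of the tree. Each rewired edge then joins an individual whose path to the root has been cut to an individual outside the ball, and neither can be infected along such a path. So no rewired edge transmits, and $\Tn=|\mathcal C|$. It therefore suffices to find $\eta_0>0$ with
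\begin{equation}\label{gap}
\lim_{K\to\infty}\limsup_{n\to\infty}\P(K\le|\mathcal C|<\eta_0n)=0,
\end{equation}
and it is enough to do so for the configuration model.

Explore $\mathcal C$ by pairing, at each step, one \emph{active} half-edge, that is, an unpaired open half-edge of a discovered individual. A step that discovers an individual of degree $d$ changes the number of active half-edges by $(d-1)/k-1$ on average, and no step reduces it by more than $2$. Choose $D$ large and $\delta$ small, so that the numbers $b_d=(dp_d/\mu-\delta)^+$ satisfy
\[
\sum_{d\le D}b_d\Bigl(\frac{d-1}{k}-1\Bigr)-2\Bigl(1-\sum_{d\le D}b_d\Bigr)>0.
\]
If $\eta$ is small and $n$ is large, each of the first $\eta n$ steps discovers an individual of degree $d\le D$ with conditional probability at least $b_d$. During these steps the number of active half-edges dominates a random walk with bounded increments and positive mean. Hence the exploration ends at step $j\le\eta n$ with probability at most $\re^{-bj}$. If it lasts longer, the degrees in $\mathcal C$ sum to at least $\eta n$, and \eqref{D} and the Cauchy--Schwarz inequality give $|\mathcal C|\ge\eta_0n$ for a suitable $\eta_0$. Summing over $j\ge K-1$ proves \eqref{gap}.

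\subsection{An approximation that is uniform in time}\label{sec:approx}

Work in the free model. Let $N_d$ be the number of susceptibles of initial degree $d$, and put $P=\sum_ddN_d$ and $Q=\sum_dd(d-1)N_d$. For $j,l\in\{1,0\}$, let $E_j$ be the number of infectious edges whose hidden end has type $j$. Let $X_{jl}$ be the number of hidden ends of type $j$ for which the other end of the edge is hidden and has type $l$. Put $\hat\imath=I/n$ and $\hat r=R/n$, and define $\hat z=(\hat x,\hat y)$ and $\hat A$ by $\hat z(0)=0$ and
\[
\hat v=\frac{d\hat z}{dt}=\Bigl((1-\hat x)\frac{E_1}{P},\ \frac{E_0}{S}\Bigr),\qquad \hat A(t)=\int_0^t\hat r\hat v,
\]
where $0/0=0$. Write $\hat s_j=s_j(\hat z)$ and $\hat s=\hat s_0$.

\begin{lem}\label{lem:approx}
Fix $\eta\in(0,1)$. Uniformly over all $t\ge0$ with $\hat x(t)\le1-\eta$,
\begin{gather}
S/n=\hat s+o_p(1),\qquad \hat r(t)=g\int_0^t\hat\imath+o_p(1),\label{ap1}\\
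\hat v(t)=(\eps,0)+\int_0^t\bigl(M(\hat z)-k+a\hat\imath\bigr)\hat v+o_p(1)=\Phi(\hat z(t))-a\hat A(t)+o_p(1).\label{ap2}
\end{gather}
\end{lem}

\noindent\emph{Proof.} We work up to the first time, possibly infinite, at which $\hat x=1-\eta$ or $\hat y=a+1$. This suffices, because $\Phi_0\le a-y$ and $\hat v\ge0$, so that \eqref{ap2} gives $\hat y\le a+o_p(1)$. Up to this time the $\hat s_j$ are non-increasing and bounded away from $0$, and $\int|\hat v|\le a+2$.

\emph{Martingales.} Each of $N_d$, $X_{jl}$, $E_j$ and $R$ is the sum of its initial value, the integral of its $\mathcal F_t$-drift, and a martingale. Let $U_u$ be the total number of rewirings with target $u$. The counts jump by at most $2$ at a dropping or rewiring. They jump by at most $2(d_u+U_u)+1$ when $u$ is infected or recovers, and each of these happens at most once. Counting pairs of rewirings with the same target gives
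\[
\E\sum_uU_u^2\le\E[N]+\E[N^2]/n=O(n).
\]
So the quadratic variation of each martingale over $[0,\infty)$ has mean $O(n)$. By Doob's inequality the martingales are $O_p(\sqrt n)$ uniformly in time. As $R$ has drift $gI$, the second part of \eqref{ap1} follows.

\emph{Variation of constants.} Let $\phi$ be monotone and absolutely continuous, with $b\le\phi\le1/b$. If $Y(t)=Y(0)+\int_0^t(f+Y\dot\phi/\phi)+e(t)$, then differentiating $(Y-e)/\phi$ gives
\begin{equation}\label{voc}
\sup_t\Bigl|\frac{Y(t)}{\phi(t)}-\frac{Y(0)}{\phi(0)}-\int_0^t\frac f\phi\Bigr|\le\frac2b\sup_t|e(t)|.
\end{equation}

\emph{Susceptibles.} By Chebyshev's inequality, $N_d(0)/n\convp(1-\eps)p_d$, $X_{11}(0)/n\convp(1-\eps)^2\mu$ and $E_1(0)/n\convp\eps(1-\eps)\mu$. The other edge counts start from $0$. By Lemma~\ref{lem:hidden}, $N_d$ has drift $-N_d(dE_1/P+E_0/S)=N_d\dot\phi/\phi$, where $\phi=(1-\hat x)^d\re^{-\hat y}$. So \eqref{voc} gives
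\[
N_d/n=(1-\eps)p_d(1-\hat x)^d\re^{-\hat y}+o_p(1).
\]
Since $N_d\le n_d$, condition \eqref{D} allows us to sum over $d$, and
\begin{equation}\label{SPQ}
S/n=\hat s_0+o_p(1),\quad P/n=(1-\hat x)\hat s_1+o_p(1),\quad Q/n=(1-\hat x)^2\hat s_2+o_p(1).
\end{equation}
In particular, whp $S,P\ge bn$ throughout.

\emph{Edges.} By Lemma~\ref{lem:hidden}, two distinct hidden ends of types $j$ and $l$ are at the same individual with probability $q_{jl}$, where $q_{11}=Q/(P(P-1))$ and $q_{jl}=1/S$ otherwise. While $S,P\ge bn$, we have $q_{jl}=O(1/n)$, and three distinct hidden ends are at the same individual with probability $O(n^{-2}\max_ud_u)=o(1/n)$. Put $\beta_j=\sum_lq_{jl}E_l$. Up to errors $o(1)(E_1+E_0)$, the drifts are
\begin{align}
X_{jl}:&\quad-(\beta_j+\beta_l)X_{jl}+a\frac Sn\bigl(E_j1_{\{l=0\}}+E_l1_{\{j=0\}}\bigr),\label{drX}\\
E_j:&\quad-(k-a\hat\imath+\beta_j)E_j+\sum_lX_{jl}\beta_l.\label{drE}
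\end{align}
Indeed, an edge with two hidden ends is lost when the individual at either end is infected, and it then becomes infectious unless it is a loop. Loops are covered by the bound for three ends. Such an edge is created when an infectious edge is rewired to a susceptible. An infectious edge is lost at rate $k-a\hat\imath$ through transmission, recovery, dropping or rewiring to a non-infective. It is also lost, at rate $\beta_j-q_{jj}$, when its susceptible is infected along another edge.

By \eqref{SPQ}, $E_j/n=(1+o_p(1))\hat s_j\hat v_j$ and $nq_{jl}=(1+o_p(1))\hat s_{j+l}/(\hat s_j\hat s_l)$. Hence
\[
\beta_j=(1+o_p(1))\frac{(H\hat v)_j}{\hat s_j},\qquad\text{while}\qquad \frac{d\hat s_j}{dt}=-(H\hat v)_j .
\]
All counts are $O(n)$. So these substitutions change the drifts of $X_{jl}/n$ and $E_j/n$ by $o_p(1)|\hat v|$, whose integral over the whole time interval is $o_p(1)$. Applying \eqref{voc} to \eqref{drX} with $\phi=\hat s_j\hat s_l$ gives
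\[
\frac{X_{jl}}{n\hat s_j\hat s_l}=\frac{1_{\{j=l=1\}}}{\mu}+a\int_0^t\bigl(\hat v_j1_{\{l=0\}}+\hat v_l1_{\{j=0\}}\bigr)+o_p(1)=B_{jl}(\hat z)+o_p(1).
\]
Insert this in \eqref{drE} and apply \eqref{voc} with $\phi=\hat s_j$. This gives the first equality in \eqref{ap2}. The second follows from \eqref{DPhi} and $\hat\imath=1-\hat s-\hat r+o_p(1)$. \hfill$\Box$

\subsection{Proofs of Lemma~\ref{lem:det}, Theorems~\ref{thm:temp} and~\ref{thm:final}, and Corollary~\ref{cor:SI}}

We first treat uniqueness when $\eps=0$. Extend $G$ to a $C^2$ function across $1$, so that \eqref{ODE} is a $C^1$ system near the origin. Its linearisation there is
\[
\dot x=(\nu-k)x+y-aA_1,\quad \dot y=-ky-aA_0,\quad \dot A=0,\quad \dot r=g(\mu x+y-r).
\]
The eigenvalues are $\nu-k>0$, $-k$, $0$, $0$ and $-g$, and the eigenvector for $\nu-k$ has $x\neq0$. We use the unstable manifold theorem in the following form (Hartman (1964), Chapter IX, Theorem~6.1). If a $C^1$ system has, at an equilibrium, one simple positive eigenvalue and no other eigenvalue with positive real part, then the non-constant solutions that converge to the equilibrium exponentially fast as $t\to-\infty$ form two orbits, which leave it in opposite directions along the eigenvector. Exactly one of these has $x\ge0$ near the origin.

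The rest of the argument is deterministic. Consider a sequence, indexed by $n$, of non-decreasing functions $(\hat z,\hat r)$ on $[0,\infty)$ that vanish at $0$, with $\hat z(t)=\int_0^t\hat v$, $\hat v\ge0$ and $\hat A(t)=\int_0^t\hat r\hat v$. Call it an \emph{approximate solution} if there are $\delta_n\to0$ such that, whenever $t\le t'$ and $\hat x(t')\le1-\delta_n$,
\begin{gather}
|\hat v(t)-\Phi(\hat z(t))+a\hat A(t)|\le\delta_n,\qquad \hat r(t)\le1-s(\hat z(t))+\delta_n,\label{as1}\\
\Bigl|\hat r(t')-\hat r(t)-g\int_t^{t'}\bigl(1-s(\hat z)-\hat r\bigr)\Bigr|\le\delta_n(1+t'-t).\label{as2}
\end{gather}
If $\eps>0$, put $t_n=0$. If $\eps=0$, extend the functions by zero to negative times, which preserves \eqref{as1} and \eqref{as2}. In this case we fix a sufficiently small $\xi>0$, require also that $|\hat z|$ reaches $\xi$, and let $t_n$ be the first time that it does.

\begin{lem}\label{lem:stab}
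For any approximate solution, the following hold.
\begin{enumerate}
\item[(a)] $(\hat z,\hat v,\hat r)(t_n+\cdot)$ converges locally uniformly to $(z,v,r)$, given by the epidemic solution (normalised by $|z(0)|=\xi$ if $\eps=0$). This solution has the properties in Lemma~\ref{lem:det}.
\item[(b)] If $\tau<1$ and $R_\infty<1$, then $\hat z(\infty)\to z_\infty$.
\end{enumerate}
\end{lem}

\noindent\emph{Proof.} (a) We have $\Phi_0\le a-y$ and $\Phi_1\le1-x$. So, while \eqref{as1} applies, $\hat y\le a+\delta_n$, $\hat v$ is bounded and $\hat v_1\le1-\hat x+\delta_n$. The last inequality shows that the time needed after $t_n$ for $\hat x$ to reach $1-\delta_n$ tends to infinity. By \eqref{as1}, \eqref{as2} and the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which $(\hat z,\hat A,\hat r,\hat v)(t_n+\cdot)$ converges locally uniformly. The limit solves \eqref{ODE}. Its components $z$, $A$ and $r$ are non-negative, non-decreasing and bounded, and $x<1$, $r\le1-s$ and $|A|\le|z|$. If $\eps>0$ the limit starts from the origin, so it is the epidemic solution.

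If $\eps=0$ then $\Phi_1(z)=(\nu-k)x+y+o(|z|)$ and $\hat A_1\le\hat r\hat x\le(C|\hat z|+\delta_n)\hat x$. Hence, for $\xi$ small enough, $\hat v_1\ge b|\hat z|-C\delta_n$ before time $t_n$. The limit therefore satisfies $|z(t)|\le\xi\re^{bt}$ for $t\le0$, with equality at $t=0$. So again it is the epidemic solution. In both cases the whole sequence converges.

Since $z$ and $A$ converge as $t\to\infty$, so does $v$, and its limit must be $0$. If $\gamma>0$ then $i_\infty=0$, because $r$ is bounded. If $\gamma=0$ then $r\equiv0$. If $\tau=1$ then $x_\infty=1$. If $x_\infty=1$ then $0\le\Phi_1(z_\infty)\le1-c-as_\infty$. This forces $c=1$, that is, $\gamma=0$ and $\alpha=1$; hence $a>0$ and $\tau=1$.

Finally, let $\tau<1$. The first row of $M(z_\infty)$ is positive and the second is positive or zero, so $M(z_\infty)$ has a strictly positive left eigenvector $\ell$ for its spectral radius. By \eqref{veq}, $v$ never vanishes. If $R_\infty>1$, then $\ell v>0$ would eventually be increasing, which contradicts $v\to0$.

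(b) As $R_\infty<1$, the Neumann series shows that the row vector $\ell=-2(1,1)J(z_\infty,r_\infty)^{-1}$ is positive. Choose $\delta\in(0,1-x_\infty)$ such that $\ell J(z,r)\le-(1,1)$ whenever $|z-z_\infty|\le\delta$ and $r\ge r_\infty-\delta$. Let $t_0$ be large and put $t_1=t_n+t_0$. By (a) and monotonicity, $\hat r\ge r_\infty-\delta$ after $t_1$ when $n$ is large. From time $t_1$ until $|\hat z-z_\infty|$ reaches $\delta$, \eqref{as1} gives
\[
0\le\ell\hat v(t)=\ell\hat v(t_1)+\int_{t_1}^t\ell J(\hat z,\hat r)\hat v+o(1)\le\ell v(t_0)-|\hat z(t)-\hat z(t_1)|+o(1),
\]
uniformly in $t$. Thus $|\hat z(t)-z_\infty|\le\ell v(t_0)+|z(t_0)-z_\infty|+o(1)$. The right-hand side can be made arbitrarily small by the choice of $t_0$. So the distance $\delta$ is never reached, and (b) follows. \hfill$\Box$

\medskip
Now apply Lemma~\ref{lem:approx} with $\eta$ tending to zero sufficiently slowly. We obtain $\delta_n\to0$ such that, whp, the epidemic satisfies \eqref{as1}, \eqref{as2} and $|S/n-\hat s|\le\delta_n$ for as long as $\hat x\le1-\delta_n$. If $\eps=0$ then $1-s(z)\le C|z|$. By Lemma~\ref{lem:early}, conditional upon a major outbreak, $|\hat z|$ therefore whp reaches any sufficiently small fixed $\xi$.

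Every sequence of sample paths chosen from these events is an approximate solution. Hence approximate solutions exist, which proves Lemma~\ref{lem:det}, and the convergence in Lemma~\ref{lem:stab} is uniform over these events. Lemma~\ref{lem:stab}(a) gives Theorem~\ref{thm:temp}. Theorem~\ref{thm:final}(a) follows because $\Tb\ge1-S(t_n+t_0)/n$ for every $t_0$, and this also settles the case $\tau=1$. If $\tau<1$ and $R_\infty\ne1$ then $R_\infty<1$ and $x_\infty<1$, so Lemma~\ref{lem:stab}(b) gives Theorem~\ref{thm:final}(b).

For Corollary~\ref{cor:SI}, let $\gamma=0$. Then $\dot z=\Phi(z)$, so $\Phi(z_\infty)=0$. The off-diagonal entries of $D\Phi$ are non-negative, so the flow preserves the coordinatewise order. Let $z^*$ be any zero of $\Phi$ with $x^*>0$. It suffices to show that $z(t)\le z^*$ for some $t$. If $\eps>0$, take $t=0$. If $\eps=0$ and $a=0$, then $y\equiv0$. If $\eps=0$ and $a>0$, then $y^*>0$, since
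\[
\Phi_0(x,0)=a[1-G(1-x)-xG'(1-x)]>0\qquad(x>0).
\]
In both cases with $\eps=0$, any sufficiently negative $t$ will do.

\subsection{Proofs of Theorems~\ref{thm:disc} and~\ref{thm:second}}

Here $\eps=0$. Put $\delta=\nu-k>0$ and
\[
\Gamma(x)=\frac{G'(1-x)}{\mu}-1+\nu x\ge0,\qquad F(x)=\delta-\frac{\Gamma(x)}{x}+\frac{\kappa a\mu}{2}x .
\]
For Theorem~\ref{thm:second} we must allow the degree distribution to vary. Fix a distribution $p^*$ with threshold $\lambda_c^*$. Order symbols in the next lemma refer to the joint limit $x\to0$, $\lambda\to\lambda_c^*$ and $\sum_dd^2|p_d-p_d^*|\to0$. In this limit $\delta\to0$ and $G''$ converges uniformly on $[0,1]$.

\begin{lem}\label{lem:exp}
At the points of the epidemic solution, including its end point,
\[
y=O(x^2)\qquad\text{and}\qquad v_1+v_0/k=xF(x)+o(x^2).
\]
\end{lem}

\noindent\emph{Proof.} Taylor expansion gives
\begin{align*}
\Phi_1&=\delta x-\Gamma(x)+a\mu x^2+y+O(x^3+y|z|),\\
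\Phi_0&=\tfrac12a\mu_2x^2-ky+o(x^2)+O(y|z|).
\end{align*}
The solution comes from the origin and satisfies $\Phi_0\ge v_0\ge0$. By continuity, $y=O(x^2)$ for as long as $x$ is small. Since $\mu_2/k=\mu+o(1)$,
\[
v_1+v_0/k=\delta x-\Gamma(x)+\tfrac32a\mu x^2-a(A_1+A_0/k)+o(x^2).
\]
If $\gamma=0$ then $A=0$ and the proof is complete. Let $\gamma>0$. The last display shows that $|v|\le C(\delta x+x^2)$. As $x$ is non-decreasing,
\[
i(t)=\int_{-\infty}^t\re^{-g(t-t')}|\dot s(t')|\rd t'\le C(\delta x+x^2).
\]
Therefore $r=1-s-i=\mu x+O(\delta x+x^2)$. It follows that $A_1=\int r\rd x=\frac12\mu x^2+o(x^2)$ and $A_0\le ry=O(x^3)$. \hfill$\Box$

\medskip
Since $v\ge0$ and $v_\infty=0$, the lemma implies that
\begin{equation}\label{Fcons}
F(x)\ge o(x)\ \text{ for small }x\le x_\infty,\qquad F(x_\infty)=o(x_\infty)\ \text{ if }x_\infty\to0.
\end{equation}

To prove Theorem~\ref{thm:disc}, keep $p=p^*$ fixed. As $x\to0$ and $\lambda\downarrow\lambda_c$, we have $\Gamma(x)/x^2\to\mu_3/(2\mu)$ and $a\mu\to\alpha\omega(\mu_2-\mu_1)/(\gamma+\omega)$. Hence $(F(x)-\delta)/x\to\Delta/2$. If $\Delta>0$, the second part of \eqref{Fcons} shows that $x_\infty$ is bounded away from $0$. As $\tau\ge1-G(1-x_\infty)$, part (a) follows, using Theorem~\ref{thm:final}(a).

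If $\Delta<0$, the first part of \eqref{Fcons} gives $x_\infty\to0$, and the second then gives $x_\infty/\delta\to2/|\Delta|$. Since $\tau\sim\mu x_\infty$ and $\delta\sim\nu(R_0-1)$, this is the limit stated in (b). It remains to show that $R_\infty<1$. At $z_\infty$, writing $x$ for $x_\infty$,
\[
M_{11}=\nu-\Gamma'(x)+a\mu x+o(x),\quad M_{10}=1+o(1),\quad M_{01}=a\mu_2x+o(x),\quad M_{00}=o(1).
\]
So the spectral radius satisfies
\[
\rho=M_{11}+\frac{M_{10}M_{01}}{\rho-M_{00}}=\nu-\Gamma'(x)+2a\mu x+o(x).
\]
Also $i_\infty=(\kappa-2)\mu x+o(x)$. Since $\Gamma''(x)=G'''(1-x)/\mu$ is non-increasing,
\[
\Gamma'(x)-\frac{\Gamma(x)}x=\frac1x\int_0^xt\,\Gamma''(t)\rd t\ge\frac x2\Gamma''(x).
\]
Using $F(x)=o(x)$ to eliminate $\delta$, we obtain
\[
\rho-k+ai_\infty=\delta-\Gamma'(x)+\kappa a\mu x+o(x)\le\frac x2\bigl(\kappa a\mu-\Gamma''(x)+o(1)\bigr).
\]
The bracket tends to $\Delta<0$. Hence $R_\infty<1$ for $\lambda$ near $\lambda_c$, and Theorem~\ref{thm:final}(b) applies.

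We turn to Theorem~\ref{thm:second}. Stars refer to $p^*$, so $\Delta^*>0$ and $\mu_3^*<\infty$. Fix an integer $D>\nu^*+1$, put $\beta=2\mu^*\Delta^*$, and let
\[
p^{K,\theta}=(1-\theta-\beta K^{-3})p^*+\theta\,\mathbf 1_D+\beta K^{-3}\mathbf 1_K,
\]
where $\mathbf 1_d$ is the unit mass at $d$. As $K\to\infty$ and $\theta\to0$, this converges to $p^*$ in the sense of Lemma~\ref{lem:exp}. Since $(1-x)^{d-1}-1+(d-1)x$ is at most $\binom{d-1}{2}x^2$ and also at most $dx$,
\[
\frac{\Gamma(x)}x\le\frac{\mu_3^*+\theta D^3}{2\mu}x+\frac{\beta}{\mu K}.
\]
Thus there are $\theta_0,\eta>0$ such that $F(x)\ge\delta-C/K+\Delta^*x/3$ whenever $\theta\le\theta_0$, $|\lambda-\lambda_c^*|\le\eta$ and $K$ is large. Reduce $\theta_0$ and $\eta$ if necessary. By \eqref{Fcons} there is then $x_0>0$, independent of $K$, such that for all these parameters with $\delta>0$,
\begin{equation}\label{dich}
\text{either}\quad x_\infty\ge x_0\qquad\text{or}\qquad\delta+\Delta^*x_\infty/4\le C/K.
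\end{equation}
In the first case $\tau\ge b$ and in the second $\tau=O(1/K)$. So, for large $K$, there is a gap between the values of $\tau$ in the two cases.

The value of $\Delta$ for $p^{K,0}$ tends to $\Delta^*-\beta/\mu^*<0$. Fix a large $K$. By Theorem~\ref{thm:disc}(b), the final size for $p^{K,0}$ tends to $0$ at its threshold, so the second case of \eqref{dich} holds at some $\lambda_1$ slightly above that threshold. Now either increase $\lambda$ from $\lambda_1$ to $\lambda_c^*+\eta$, or keep $\lambda=\lambda_1$ and increase $\theta$ from $0$ to $\theta_0$. Along either path $\delta$ increases to a value that is bounded below independently of $K$; for the second path this uses $D-1>\nu^*$. So both paths end in the first case of \eqref{dich}, and $\tau$ is discontinuous along each. The first path proves (a). The second proves (b), by the splicing argument.

\subsection{Proof of Theorem~\ref{thm:ER}}

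For Poisson degrees, $s=(1-\eps)\re^{-\mu x-y}$ and $s_j=\mu^js$. So $M$ has rank one, and
\begin{equation}\label{left}
(\mu,1)M=(h_\eps(s)+k)(\mu,1).
\end{equation}
Since $\gamma>0$, we have $s_\infty>0$ and $R_\infty=1+h_\eps(s_\infty)/k$. Put $u=\mu v_1+v_0>0$. By \eqref{veq},
\begin{equation}\label{red}
\frac{ds}{dt}=-su,\qquad \frac{du}{dt}=(h_\eps(s)+ai)u,\qquad \frac{di}{dt}=su-gi.
\end{equation}
Substitution shows that $s$, $i$, $i_E=su$ and $w=as^2\log((1-\eps)/s)$ solve \eqref{BB}. If $\eps>0$ then $u(0)=\mu\eps$, so the initial state is $(1-\eps,\eps,\mu\eps(1-\eps),0)$, as required.

As $s$ decreases strictly to $s_\infty$ and $u\to0$, \eqref{red} shows that $h_\eps$ cannot be non-negative throughout an interval immediately to the right of $s_\infty$. Hence
\begin{equation}\label{alt}
\text{either}\quad h_\eps(s_\infty)<0,\qquad\text{or}\quad h_\eps(s_\infty)=0\ \text{ and }\ h_\eps'(s_\infty)\le0.
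\end{equation}
The function $h_\eps$ is concave, and strictly so if $a>0$. The second alternative requires $a>0$, since otherwise $h_\eps'=\mu$.

\subsubsection{One initial infective}

Let $\eps=0$. By concavity, the second alternative in \eqref{alt} would give $h_0(1)\le0$, whereas $h_0(1)=\mu-k>0$. So $R_\infty<1$, and $\Tb\convp\tau$ by Theorem~\ref{thm:final}.

To identify $\tau$ with $\tau_{\rm BB}$, take a small $\eps>0$, add the constant $\eps/(L\mu(1-\eps))-\eps$ to $\Phi_1$, and solve \eqref{ODE} from the origin. Equations \eqref{veq} and \eqref{red} are unaffected and now $i_E(0)=\eps/L$, so $s=s^\eps$. By \eqref{veq}, $v\ge0$, since the off-diagonal entries of $M$ are non-negative. By \eqref{red}, $i\ge0$. Because $c>1$, the inequality $v\ge0$ keeps $z$ in a fixed compact subset of $\{x<1\}$. In particular \eqref{alt} holds for this solution. As $h_\eps>0$ on $[1-b,1-\eps]$ for all small $\eps$, it follows that $s^\eps(\infty)\le1-b$.

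Along any sequence $\eps\downarrow0$, these functions therefore form an approximate solution of the model with $\eps=0$. Lemma~\ref{lem:stab}(b) gives $s^\eps(\infty)\to1-\tau$. This proves (a).

\subsubsection{A positive fraction of initial infectives}

Suppose that $\eps>0$ is not exceptional. If $h_\eps(s_\infty)<0$, Theorem~\ref{thm:final}(b) applies. Otherwise $h_\eps(s_\infty)=h_\eps'(s_\infty)=0$, so $h_\eps<0$ except at $s_\infty$. Since $c>1$, \eqref{ap2} gives $\hat x\le1/c+o_p(1)$, so the estimates of Lemma~\ref{lem:approx} hold uniformly over all $t\ge0$. By \eqref{left}, $\hat u=\mu\hat v_1+\hat v_0$ satisfies, for fixed $t_0$,
\[
\hat u(t)=u(t_0)+\int_{t_0}^t\bigl(h_\eps(\hat s)+a\hat\imath\bigr)\hat u+o_p(1)\qquad(t\ge t_0).
\]
By \eqref{ap1}, whp $\phi(t)=\exp(a\int_{t_0}^t\hat\imath)$ never exceeds $\re^{2a/g}$. Apply \eqref{voc}, and use $\hat u\ge0$ and $d\hat s/dt=-\hat s\hat u$, to obtain
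\[
\re^{-2a/g}\int_{\hat s(\infty)}^{\hat s(t_0)}\frac{|h_\eps(\sigma)|}{\sigma}\rd\sigma\le u(t_0)+o_p(1).
\]
As $t_0\to\infty$, $u(t_0)\to0$ and $s(t_0)\to s_\infty$. Hence $\hat s(\infty)\convp s_\infty$, and $\Tb\convp1-s_\infty$.

For the rest of the proof, regard $u$ and $i$ as functions of $s$. Then
\begin{equation}\label{sclock}
-\frac{du}{ds}=\frac{h_\eps(s)+ai}{s},\qquad-\frac{di}{ds}=1-\frac{gi}{su},
\end{equation}
with $(u,i)=(\mu\eps,\eps)$ at $s=1-\eps$. The value $s_\infty$ is the point at which $u$ reaches $0$.

Suppose that $\eps$ is exceptional. Then $h_\eps'(s_\infty)=k/s_\infty-2a<0$, so
\begin{equation}\label{half}
s_\infty>\frac{k}{2a}>\frac12.
\end{equation}
For small $\delta>0$ define $\tilde\eps$ by $1-\tilde\eps=(1-\eps)\re^{-\delta}$, and use tildes for the corresponding solution. Note that $h_{\tilde\eps}(s)=h_\eps(s)-2a\delta s$. At $s=1-\tilde\eps$ we have $\tilde\imath=1-s\ge i$ and, by \eqref{sclock},
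\[
\tilde u-u=\mu(1-\eps)\delta-\bigl(h_\eps(1-\eps)+a\eps\bigr)\delta+o(\delta)=(k-a\eps)\delta+o(\delta).
\]
Now let $s$ decrease towards $s_\infty$. For as long as $\tilde u\ge u$, the second equation in \eqref{sclock} preserves $\tilde\imath\ge i$. The first equation and \eqref{half} then give
\[
\tilde u-u\ge\bigl[k-a\eps-2a(1-\eps-s_\infty)\bigr]\delta+o(\delta)\ge2c\delta+o(\delta).
\]
So, for small $\delta$, the ordering persists and $\tilde u(s_\infty)\ge\delta$.

Fix $\sigma<s_\infty$ such that $h_\eps(s)\ge b(s_\infty-s)$ on $[\sigma,s_\infty]$. On this interval the negative part of $h_{\tilde\eps}(s)/s$ has integral $O(\delta^2)$, so $\tilde u$ stays positive. Thus $\tilde s_\infty<\sigma$ for all small $\delta$. By Theorem~\ref{thm:final}(a) and the splicing argument, there are initial numbers with $I(0)/n\to\eps$ for which whp $\Tb>1-\sigma>1-s_\infty$. This completes the proof of (b).

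\subsubsection{Occurrence of exceptional values}

Suppose that $R_0\ge1$ and that $\eps$ is exceptional. Then $h_\eps(1-\eps)=\mu(1-\eps)-k\ge-\mu\eps$, so $h_\eps\ge-\mu\eps$ on $[s_\infty,1-\eps]$ by concavity. Now \eqref{sclock} and \eqref{half} give $0=u(s_\infty)\ge\mu\eps(1-\log2)$, a contradiction.

Finally, suppose that $\mu[\omega(2\alpha-1)-\gamma]>2\alpha\omega$. At $\lambda=\lambda_c$ this says that $h_0'(1)=\mu-2a<0$, while $h_0(1)=0$. So there are $\frac34<\sigma_1<\sigma_2<1$ and $\eps_0\in(0,1-\sigma_2)$ such that $h_\eps>0$ on $[\sigma_1,\sigma_2]$ for all $\eps\le\eps_0$ and all $\lambda$ near $\lambda_c$. Take any such $\lambda<\lambda_c$ with $k-\mu\le\mu\eps_0$. By \eqref{alt}, $s_\infty\notin[\sigma_1,\sigma_2]$ for $0<\eps\le\eps_0$.

For $\eps=\eps_0$, concavity gives $h_\eps\ge-2\mu\eps_0$ on $[\sigma_2,1-\eps_0]$. Hence $u\ge\mu\eps_0(1-2\log\frac43)>0$ on that interval, and so $s_\infty<\sigma_1$. On the other hand, for all $\eps$,
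\[
h_\eps(s)+ai\le h_0(s)+a(1-s)\le-\tfrac12(k-\mu)<0
\]
when $s$ is in a fixed neighbourhood of $1$. Since $u$ starts from $\mu\eps$, it follows that $s_\infty\to1$ as $\eps\downarrow0$.

Thus $s_\infty$ is not a continuous function of $\eps\in(0,\eps_0]$. By the splicing argument, the convergence in (b) fails for some such $\eps$, and by (b) this $\eps$ is exceptional. This proves (c).

\section{Concluding comments}\label{sec:conc}

Keeping track of which ends of edges have moved makes the epidemic with rewiring tractable on networks with given degrees. Because the resulting approximation is uniform in time, no random change of time scale is needed, and the singularity that such a change creates in the SIR model does not appear.

Two borderline cases are not settled here for general degree distributions. The first is $\Delta=0$, for which the transition on \ER{} networks is known to be continuous (Ball and Britton (2022), Chen et al.\ (2025)). The second is $R_\infty=1$. There we have only the lower bound of Theorem~\ref{thm:final}(a), and Theorem~\ref{thm:second} shows that a matching upper bound can fail. It would be useful to know further degree distributions for which this case never arises. It would also be interesting to find the limiting distribution of the final size when it does arise; one expects two atoms, with weights determined by fluctuations of order $\sqrt n$.

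\end{document}
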